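# Interwell Coherence and Tunneling in Halperin Droplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tunneling between the two wells of a Halperin [mmn] droplet with $m>n$ in a tilted magnetic field. We prove that the bulk pseudo-spin correlator decays at least as fast as $r^{-4(m-n)^2/(m+n)}$, uniformly in the number of electrons. No screening hypothesis or energy gap is assumed. Hence none of these states has a bulk Josephson coupling, for any tilt and any bounded disorder in the tunneling amplitude. For the [331] state the zeroth spectral moment is at most extensive, and the mean voltage bias in its parent model stays bounded away from zero. We also express the interwell distribution function exactly through the tilt dependence of the zeroth moment.

## I. Introduction

Tunneling experiments distinguish two kinds of quantum Hall bilayer. Weakly coupled wells show a pseudogap at low bias [1], while closely spaced wells at total filling one show a Josephson-like peak [2]. Wen and Zee [3] associated interwell coherence with the [mmm] members of Halperin's family of wavefunctions [4].

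Renn and Roberts [5] calculated the first two moments of the tunneling spectrum for the [330], [550] and [331] states. Their Monte Carlo data indicated that the pseudo-spin correlator of [331] is short ranged, so that its zeroth moment is extensive. They also argued against a Josephson effect for $m\ne n$, using an angular momentum selection rule which, as they noted, disorder can violate. Finally, they proposed the tilt dependence of the zeroth moment as a qualitative image of the interwell correlation hole.

Later matrix product calculations found finite correlation lengths in several Halperin states [6]. Analytical treatments of such wavefunctions generally assume that the analogue plasma screens [7]. Exponential clustering has been proved for Laughlin and related states on thin cylinders [8], and gaps have recently been proved for Laughlin and Moore–Read parent Hamiltonians [9]. These theorems concern a single component. We know of no earlier proof that a two-dimensional Halperin state with interwell correlations, such as [331], has decaying pseudo-spin correlations.

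This paper gives such a proof for every $m>n$. It then bounds the spectral moments and turns the proposed imaging method into an exact formula.

We set the magnetic length to one and put $M$ electrons in each well, so $N=2M$. The state is

$$
\Psi\propto\prod_{i<j}(z_i-z_j)^{K_{\sigma_i\sigma_j}}\prod_i e^{-|z_i|^2/4},\qquad
K=\begin{pmatrix}m&n\\ n&m\end{pmatrix},\qquad \|\Psi\|=1, \tag{1}
$$

with $m$ odd and $0\le n<m$. The filling of each well is $\nu=1/(m+n)$. The droplet $D$ is the disc $|z|\le a$ with $a^2=2M/\nu$, and $B(z,\varrho)$ is the disc of radius $\varrho$ about $z$. Let $P$ project onto the lowest Landau level (LLL), and let $\psi_\sigma(z)$ be the projected electron field. Its norm is $(2\pi)^{-1/2}$, so the densities obey $\rho_\sigma\le1/2\pi$.

The tunneling operator is

$$
S_+=\int d^2z\;t(z)\,\psi_\uparrow^\dagger(z)\psi_\downarrow(z),\qquad |t|\le1 . \tag{2}
$$

A clean barrier in a tilted field has $t=t_\xi\equiv e^{(\bar\xi z-\xi\bar z)/2}$. Here $\xi$ is the sideways displacement of a field line between wells a distance $d$ apart, so $|\xi|=dB_\parallel/B_\perp$. Up to a common constant, the first two moments of the current–voltage curve are [5]

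$$
W_0=\|S_+\Psi\|^2,\qquad W_1=\langle S_+\Psi,HS_+\Psi\rangle ,
$$

where $H$ is measured from the ground state energy. The mean bias is $\langle eV\rangle=W_1/W_0$.

A *cluster of size $b$ at $x$* is a product of at most $b$ fields $\psi_\sigma(w)$ or $\psi_\sigma^\dagger(w)$ with $|w-x|\le b$. Its *charge* $k=(k_\uparrow,k_\downarrow)$ is the number of electrons it adds to each well. For $x,y\in D$ we write $r=1+|x-y|$ and $\delta_x=1+a-|x|$.

**Theorem 1.** *Let $O_x$ and $O_y$ be clusters of size $b$ at $x,y\in D$, with charges $k$ and $-k$. Then*

$$
|\langle O_xO_y\rangle|\le C\,\big[r^2\min(r,\delta_x)\min(r,\delta_y)\big]^{-\alpha(k)},\qquad
\alpha(k)=\frac{|Kk|^2}{2(m+n)}, \tag{3}
$$

*where $C$ depends only on $m$, $n$ and $b$.*

The pseudo-spin operator $\psi_\uparrow^\dagger\psi_\downarrow$ has $\alpha=(m-n)^2/(m+n)$. For [331] this gives $r^{-4}$ in the bulk. Moving $j$ electrons at once multiplies the exponent by $j^2$, so condensates of several excitons are excluded too.

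**Theorem 2.** *(i) Let $\alpha=(m-n)^2/(m+n)$. Uniformly over all measurable $t$ with $|t|\le1$,*

$$
W_0\le C\times\begin{cases}N,&\alpha>1/2,\\ N\ln N,&\alpha=1/2,\\ N^{2-2\alpha},&\alpha<1/2.\end{cases} \tag{4}
$$

*(ii) Take the [331] state and its pseudopotential parent Hamiltonian*

$$
H=\int d^2z\,\Big[v_0\,(\psi_\uparrow\psi_\downarrow)^\dagger\psi_\uparrow\psi_\downarrow+v_1\sum_\sigma(\psi_\sigma\partial\psi_\sigma)^\dagger\psi_\sigma\partial\psi_\sigma\Big],\qquad v_0,v_1>0 . \tag{5}
$$

*For a clean barrier at each fixed tilt, $\liminf_{N\to\infty}\langle eV\rangle>0$.*

The last result holds for any LLL bilayer with finitely many electrons. Following [5], we define the enhancement ratio $R$ of a clean barrier and the interwell distribution function by

$$
W_0(\xi)=N_\downarrow(1-\nu_\uparrow)e^{-|\xi|^2/2}R(\xi),\qquad
\frac{\nu_\uparrow N_\downarrow}{2\pi}\,g_{\uparrow\downarrow}(w)=\Big\langle\sum_{i\in\uparrow,\,j\in\downarrow}\delta(z_i-z_j-w)\Big\rangle ,
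$$

where $0<\nu_\uparrow<1$ is the nominal filling of the receiving well.

**Theorem 3.** *In every such state,*

$$
g_{\uparrow\downarrow}(w)=1-\frac{1-\nu_\uparrow}{\nu_\uparrow}\int\frac{d^2\xi}{2\pi}\,e^{-|w-\xi|^2/2}\,[R(\xi)-1]. \tag{6}
$$

Section II proves Theorem 1, which is the main result. Section III uses only its statement and treats the spectral moments. Two plasma estimates are proved in the appendices. Throughout, $C$ and $c$ are positive constants independent of $N$, and $\mathbb E$ is the average with weight $|\Psi|^2$.

## II. Decay of the Pseudo-spin Correlator

We will write the correlator as a matrix element of a product of one-electron phase factors. A phase that winds around $x$ pushes every nearby electron partly out of the LLL. The loss of norm per electron falls off as the inverse square of its distance from $x$, so the losses add up to a logarithm. The outcome resembles the McBryan–Spencer bound for classical spins [10].

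### A. Two lemmas

To add up the losses we need to know that each well is evenly filled on all scales. Define

$$
V(z)=\frac1{2\pi}\int_D\ln|z-w|\,d^2w,\qquad U_\sigma(z)=\sum_{i\in\sigma}\ln|z-z_i|-\nu V(z).
$$

**Lemma 1.** *There are constants $a_0$ and $C$, depending only on $m$ and $n$, with the following property. For $a\ge a_0$ and $x\in D$, there are random variables $c_\uparrow$, $c_\downarrow$ and $T_x\ge1$ with $\mathbb E\,e^{T_x}\le C$ such that $\hat U_\sigma=U_\sigma-c_\sigma$ obeys*

$$
\int_{B(z,1)}|\hat U_\sigma|\le C\,[\,T_x+\ln(2+|z-x|)\,]\qquad\text{for all }z. \tag{7}
$$

The proof is in Appendix A. We use the lemma through Green's identity: for smooth $f$ of compact support,

$$
\sum_{i\in\sigma}f(z_i)-\frac{\nu}{2\pi}\int_Df=\frac1{2\pi}\int\hat U_\sigma\,\Delta f . \tag{8}
$$

The second lemma measures the loss for one electron. It rests on the commutator identity behind Hörmander's $L^2$ estimate [11].

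**Lemma 2.** *Let $F$ be a nonzero rational function, and put $u=F/\bar F$ and $h=F'/F$. Let $0\le\chi\le1$ be smooth, with compact support avoiding the zeros and poles of $F$. For every LLL orbital $\phi$,*

$$
\|Pu\phi\|^2\le\int\omega\,|\phi|^2,\qquad \omega=1-2\chi|h|^2+4\,|\bar\partial(\chi u\bar h)|^2 . \tag{9}
$$

*Proof.* The operator $\Pi=\bar\partial+z/4$ annihilates the LLL, and $[\Pi,\Pi^\dagger]=1/2$. Put $v=-2\chi u\bar h$. Since $P\Pi^\dagger(v\phi)=0$ and $\Pi(v\phi)=(\bar\partial v)\phi$, integration by parts gives

$$
\|Pu\phi\|^2\le\|u\phi-\Pi^\dagger(v\phi)\|^2
=\int\Big[1-2\,\mathrm{Re}(\bar v\,\bar\partial u)+\tfrac12|v|^2+|\bar\partial v|^2\Big]|\phi|^2 .
$$

On the support of $\chi$ we have $\bar\partial u=-u\bar h$. The two middle terms therefore sum to $-(4\chi-2\chi^2)|h|^2\le-2\chi|h|^2$. ∎

### B. Proof of Theorem 1

Clusters have norm at most one. We may therefore assume that $r$, and hence $a$, exceeds any given constant.

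*Reduction to a phase.* First normal order $O_xO_y$. A contraction between the two clusters is $O(e^{-cr^2})$, which is negligible in (3). What remains is a bounded number of terms, with bounded coefficients, of the form $\langle\Xi,\Xi'\rangle$, where

$$
\Xi=\prod_j\psi_{\tau_j}(w_j)\,\Psi,\qquad \Xi'=\prod_j\psi_{\tau'_j}(w'_j)\,\Psi .
$$

All the points lie within $b$ of $x$ or $y$. In well $\sigma$, the unprimed points outnumber the primed ones by $k_\sigma$ near $x$ and by $-k_\sigma$ near $y$.

We may suppose that neither vector vanishes. By (1), as functions of the remaining electrons,

$$
\Xi'=\kappa\,\Xi\prod_iF_{\sigma_i}(z_i),\qquad
F_\sigma(z)=\frac{\prod_j(z-w_j')^{K_{\sigma\tau'_j}}}{\prod_j(z-w_j)^{K_{\sigma\tau_j}}},
$$

with a constant $\kappa\neq0$. With $u_\sigma=F_\sigma/\bar F_\sigma$, we thus have almost everywhere

$$
\overline{\Xi}\;\Xi'=\frac{\kappa}{\bar\kappa}\;\overline{\Xi'}\,\Big[\prod_iu_{\sigma_i}(z_i)\Big]\Xi .
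$$

Both vectors lie in the LLL, and $\|\Xi'\|\le1$. Integrating gives

$$
|\langle\Xi,\Xi'\rangle|\le\Big\|\bigotimes_i(Pu_{\sigma_i}P)\,\Xi\Big\| . \tag{10}
$$

*The one-electron bound.* Write $s=|z-x|$. Let $s_0\ge2b+4$ be a constant to be fixed below, and assume $r\ge64s_0$. For $s_0\le s\le r/4$,

$$
h_\sigma\equiv\frac{F'_\sigma}{F_\sigma}=-\frac{(Kk)_\sigma}{z-x}+O(s^{-2}+r^{-1}),\qquad h_\sigma'=O(s^{-2}).
$$

Choose two smooth radial cutoffs with values in $[0,1]$ and with $j$th derivatives $O(s^{-j})$:

- $\chi$ is supported in $2s_0\le s\le r/8$ and equals one on $4s_0\le s\le r/16$.
- $\tilde\chi$ is supported in $s_0\le s\le r/4$ and equals one on the support of $\chi$.

Then $\bar\partial(\chi u_\sigma\bar h_\sigma)=O(s^{-2})$. Near $x$, the weight in (9) therefore satisfies $\omega\le1-f^x_\sigma$, where

$$
f_\sigma^x=\frac{2(Kk)_\sigma^2}{s^2}\,\chi-C_0\Big(\frac1{s^3}+\frac1{sr}\Big)\tilde\chi,\qquad |\Delta f^x_\sigma|\le \frac{C_0'}{s^{4}} . \tag{11}
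$$

The constants $C_0$ and $C_0'$ do not depend on $s_0$.

Define $f^y_\sigma$ in the same way and put $f_\sigma=f_\sigma^x+f_\sigma^y$. The two annuli are disjoint. Applying Lemma 2 with the sum of the two cutoffs $\chi$, and using $1-f\le e^{-f}$, we get

$$
(Pu_\sigma P)^\dagger(Pu_\sigma P)\le Pe^{-f_\sigma}P .
$$

Inequalities between positive operators are preserved by tensor products. So (10) gives

$$
|\langle\Xi,\Xi'\rangle|\le\|e^{-\mathcal F/2}\,\Xi\|,\qquad \mathcal F=\sum_if_{\sigma_i}(z_i).
$$

*Removal of the fields.* Let $g_w$ be the coherent state at $w$, restricted to $B(w,1)$. By the mean value property, a fixed multiple of $g_w$ reproduces the value at $w$ of every LLL orbital. On LLL states, $\psi_\sigma(w)$ can thus be replaced by the corresponding unprojected fermion annihilation operator. That operator is bounded, and it commutes with $e^{-\mathcal F/2}$ because $f_\sigma$ vanishes on each $B(w_j,1)$. Consequently

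$$
|\langle\Xi,\Xi'\rangle|^2\le C\,\mathbb E\,e^{-\mathcal F}. \tag{12}
$$

*The plasma average.* By (7) and (11), the right side of (8) with $f=f^x_\sigma$ has modulus at most

$$
C\int_{s\ge s_0-1}\frac{T_x+\ln(2+s)}{s^4}\,d^2z\le\frac{C\,T_x}{s_0}.
$$

We now fix $s_0$ so large that this is at most $T_x/4$.

The circle of radius $s$ about $x$ lies wholly in $D$ when $s\le\delta_x-1$. For any $s\le a$, its part inside $D$ subtends an angle of at least $2\arccos(s/2a)\ge\pi-\pi s/2a$. Hence

$$
\int_D\frac{\chi}{s^2}\,d^2z\ge\pi\ln[r\min(r,\delta_x)]-C .
$$

The second term of $f^x_\sigma$ has a bounded integral. Summing over both wells and both centers, and using $\nu|Kk|^2=2\alpha(k)$, we find

$$
\mathcal F\ge2\alpha(k)\ln\big[r^2\min(r,\delta_x)\min(r,\delta_y)\big]-C-\tfrac12(T_x+T_y).
$$

The Schwarz inequality gives $\mathbb E\,e^{(T_x+T_y)/2}\le C$. Substitution in (12) proves (3). ∎

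As a check, take $n=0$ and $k=(1,0)$ with both points on the edge. Then (3) gives $r^{-m}$, which is the power predicted by Wen's edge theory [12].

## III. Spectral Moments in a Tilted Field

### A. The zeroth moment

Split $S_+=S_{\rm in}+S_{\rm out}$ according to whether $z\in D$ in (2). Theorem 1 gives

$$
\|S_{\rm in}\Psi\|^2\le C\int_D\!\int_D r^{-2\alpha}\big(r^{-2\alpha}+\delta_x^{-2\alpha}+\delta_y^{-2\alpha}\big)\,d^2x\,d^2y .
$$

In the three cases of (4), respectively:

- The first term is $O(a^2)$, $O(a^2\ln a)$ and $O(a^{4-4\alpha})$.
- The integral $\int_Dr^{-2\alpha}d^2y$ is $O(a)$, $O(a)$ and $O(a^{2-2\alpha})$.
- The integral $\int_D\delta_x^{-2\alpha}d^2x$ is $O(a)$, $O(a\ln a)$ and $O(a^{2-2\alpha})$.

The other two terms therefore obey the same bounds as the first.

For the exterior, note that no coordinate occurs in (1) with a power above $a^2/2$. So $\psi_\downarrow(z)\Psi$ involves only orbitals of angular momentum $l\le a^2/2$. The Chernoff bound for a Poisson distribution gives, for $|z|\ge a$,

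$$
2\pi\rho_\downarrow(z)\le e^{-|z|^2/2}\sum_{l\le a^2/2}\frac{(|z|^2/2)^l}{l!}\le e^{-(|z|-a)^2/2}.
$$

Thus $\|S_{\rm out}\Psi\|\le\int_{|z|>a}\rho_\downarrow^{1/2}\le Ca$. Since $a^2=N/\nu$, Theorem 2(i) follows. ∎

In particular, $|\langle\Psi',S_+\Psi\rangle|\le W_0^{1/2}=o(N)$ for every normalized final state $\Psi'$. The Josephson coupling per electron thus vanishes for all $m>n$, with no symmetry required of the barrier. In contrast, the [mmm] state has total pseudo-spin $M$, which gives $W_0=M(M+1)$ for $t=1$.

### B. The mean bias

On the analytic factor of an LLL orbital, projected multiplication by $\bar z$ acts as $2\partial$. Therefore

$$
Pt_\xi P=e^{-|\xi|^2/4}\,\mathcal T_\xi,\qquad (\mathcal T_\xi\phi)(z)=e^{(\bar\xi z-\xi\bar z)/4}\phi(z-\xi), \tag{13}
$$

where $\mathcal T_\xi$ is the unitary magnetic translation. It follows that $[\psi_\uparrow(z),S_+]$ equals $e^{-|\xi|^2/4}\psi_\downarrow(z-\xi)$ times a phase, while $[\psi_\downarrow,S_+]=0$.

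Let $\tilde\rho_{\sigma\tau}(z,z')$ be the pair density $\|\psi_\sigma(z)\psi_\tau(z')\Psi\|^2$ divided by $|z-z'|^{2K_{\sigma\tau}}$. It extends continuously to $z=z'$. Appendix B shows that for fixed $\xi$ and large $N$,

$$
\int d^2z\;\tilde\rho_{\sigma\tau}(z,z-\xi)\ge cN . \tag{14}
$$

Both $\psi_\uparrow\psi_\downarrow$ and $\psi_\sigma\partial\psi_\sigma$ annihilate the [331] state. For $\xi\ne0$ we keep only the $v_0$ term of (5) and obtain

$$
W_1\ge v_0\,|\xi|^6e^{-|\xi|^2/2}\int d^2z\;\tilde\rho_{\downarrow\downarrow}(z,z-\xi).
$$

For $\xi=0$ we use $\partial(\psi_\uparrow\psi_\downarrow\Psi)=0$ to write

$$
\psi_\uparrow\partial\psi_\uparrow\,S_+\Psi=(\psi_\downarrow\partial\psi_\uparrow+\psi_\uparrow\partial\psi_\downarrow)\Psi=2\,\psi_\uparrow\partial\psi_\downarrow\Psi .
$$

This gives $W_1\ge4v_1\int\tilde\rho_{\uparrow\downarrow}(z,z)\,d^2z$. In both cases (14) yields $W_1\ge cN$. Since $\alpha=1$ for [331], we also have $W_0\le CN$. This proves Theorem 2(ii). ∎

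### C. Imaging the correlation hole

The operator identity behind Theorem 3 is known. A displaced parity operator measures a Wigner function [13], and Haldane used the exchange operator in a similar way to prove the self-duality of the one-component structure factor [14]. We apply this idea to the ratio $R$.

Let $\Gamma$ be the interwell pair density matrix, with trace $N_\uparrow N_\downarrow$ and the $\uparrow$ electron listed first. Let $X$ exchange the two orbital coordinates. Normal ordering $S_+^\dagger S_+$ and using (13) gives

$$
N_\downarrow(1-\nu_\uparrow)R(\xi)=N_\downarrow-\mathrm{Tr}\big[\Gamma\,X(\mathcal T_{-\xi}\otimes\mathcal T_\xi)\big]. \tag{15}
$$

As quadratic forms on the two-electron LLL,

$$
\int\frac{d^2\xi}{2\pi}\,e^{-|w-\xi|^2/2}\,X(\mathcal T_{-\xi}\otimes\mathcal T_\xi)=2\pi\,\delta(z_1-z_2-w). \tag{16}
$$

Both sides are bounded, so it suffices to compare their expectations in products of coherent states $|p\rangle|q\rangle$. On the left, $X(\mathcal T_{-\xi}\otimes\mathcal T_\xi)$ has expectation $|\langle p|\mathcal T_\xi|q\rangle|^2=e^{-|p-q-\xi|^2/2}$. The integral is then $\frac12e^{-|p-q-w|^2/4}$. On the right, $z_1-z_2$ is Gaussian with mean $p-q$ and variance two per component, which gives the same value.

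Averaging (15) with the Gaussian in (16) now yields (6). ∎

The reconstruction is stable: a uniform error $\epsilon$ in $R$ changes $g_{\uparrow\downarrow}$ by at most $\epsilon(1-\nu_\uparrow)/\nu_\uparrow$. Its practical range is limited by the factor $e^{-|\xi|^2/2}$ in the signal. Equation (6) also gives a sum rule. Since $g_{\uparrow\downarrow}(0)=0$ for $n\ge1$, the Gaussian average of $R$ about zero tilt is exactly $1/(1-\nu)$, or $4/3$ for [331].

In summary, every Halperin droplet with $m>n$ lacks interwell long range order, and its correlators obey the explicit bound (3). For [331] this controls both spectral moments as $N\to\infty$. Theorems 1 and 2 concern the wavefunction (1), not the Coulomb ground state. They do not establish a spectral gap or the exponential decay seen numerically [6].

## Appendix A. Potential Fluctuations of the Two-Component Plasma

We prove Lemma 1. The first step adapts Ameur's identity for moving one particle [15]. Local laws [16] and maximum principles [17] are known for the one-component plasma. The last step handles two components by using the signs of the entries of $K^{-1}$.

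Let $\ell\ge5$ be a constant to be fixed, and set $a_0=\ell$. Choose a point $o$ with $|o-x|\le\ell$ and $B(o,\ell)\subset D$. Put $\lambda(z)=\ln\max(2,|z-o|)$. This function is Lipschitz, is harmonic outside $D$, and satisfies $\ln|z-z'|\le\lambda(z)+\lambda(z')$.

We write $\mathsf Af(z)$ for the mean of $f$ over $B(z,1)$. We also use the *submean inequality*: if $\Delta f\ge-1$, then $f(z)$ exceeds its mean over $B(z,\varrho)$ by at most $\varrho^2/8$.

For an electron $i$ in well $\sigma$, define

$$
\Phi_\sigma=mU_\sigma+nU_{-\sigma},\qquad \Phi_i(z)=\Phi_\sigma(z)-m\ln|z-z_i|,\qquad \Lambda_i=\Phi_i-\zeta .
$$

Here $\zeta=|z|^2/4-V(z)+V(0)$ is nonnegative and vanishes on $D$. The functions $\Phi_i$ and $\Lambda_i$ do not involve $z_i$, and their Laplacians are at least $-1$. With the other electrons held fixed, $|\Psi|^2\propto e^{2\Lambda_i(z_i)}$.

*Step 1: moving one electron.* Let

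$$
Y=\sum_ie^{-3\lambda(z_i)}\int d^2z\;e^{-3\lambda(z)}\,e^{2\Lambda_i(z)-2\Lambda_i(z_i)} .
$$

The last factor replaces $z_i$ by $z$ in the weight $|\Psi|^2$. Hence

$$
\mathbb EY=\Big(\int e^{-3\lambda}\Big)\int e^{-3\lambda}(\rho_\uparrow+\rho_\downarrow)\le C .
$$

Set $T_x=1+\ln(1+Y)$ and $L(z)=T_x+\lambda(z)$. Then $\mathbb E\,e^{T_x}\le C$. The submean and Jensen inequalities give $e^{2\Lambda_i}\le C\,\mathsf Ae^{2\Lambda_i}$. So for all $i$ and $z$,

$$
2\Lambda_i(z)-2\Lambda_i(z_i)\le C+T_x+3\lambda(z)+3\lambda(z_i).
$$

Now $\Lambda_i\le\Phi_i$, with equality on $D$. Therefore

$$
\Phi_\sigma(z)-C_1L(z)\le\Phi_i(z_i)+C_1L(z_i)\qquad(z\in D,\ i\in\sigma). \tag{A1}
$$

*Step 2: bounds near the electrons.* Let $\gamma_\sigma$ be the maximum over $D$ of the left side of (A1). Outside $D$ that function is subharmonic, and it tends to $-\infty$ because $\Phi_\sigma\to0$. Thus $\gamma_\sigma$ is its maximum over the plane. With $\varphi_\sigma=\Phi_\sigma-\gamma_\sigma$, we have

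$$
\varphi_\sigma\le C_1L\ \text{ everywhere},\qquad \Phi_i(z_i)-\gamma_\sigma\ge-C_1L(z_i). \tag{A2}
$$

By the second bound and the submean inequality, the mean of $\varphi_\sigma$ over $B(z_i,2)$ is at least $-CL(z_i)$. The first bound gives $|\varphi_\sigma|\le2C_1L-\varphi_\sigma$, so $\int_{B(z_i,2)}|\varphi_\sigma|\le CL(z_i)$. Hence $\mathsf A\varphi_\sigma\ge-CL$ on the set $E_\sigma$ of points at distance at most one from an electron of well $\sigma$.

Define

$$
\hat U_\sigma=\frac{m\varphi_\sigma-n\varphi_{-\sigma}}{m^2-n^2},
$$

which differs from $U_\sigma$ by a constant $c_\sigma$. Since $m>n\ge0$, the lower bound on $\mathsf A\varphi_\sigma$ and the upper bound on $\varphi_{-\sigma}$ give

$$
\mathsf A\hat U_\sigma\ge-C_2L\quad\text{on }E_\sigma . \tag{A3}
$$

None of the constants so far depends on $\ell$.

*Step 3: bounds between the electrons.* Let $\beta(z)$ be the mean of $\ln|z-w|$ over $w\in B_*\equiv B(o,\ell-1)$. Then

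$$
\lambda\le\beta\le\lambda+\ln\ell,\qquad \Delta\beta=2(\ell-1)^{-2}\,\mathbf 1_{B_*} .
$$

Outside $E_\sigma$ we have $\Delta\mathsf A\hat U_\sigma=-\nu\,\mathsf A\mathbf 1_D\le-\nu\mathbf 1_{B_*}$. Fix $\ell$ so that $2C_2(\ell-1)^{-2}\le\nu$.

The continuous function $\mathsf A\hat U_\sigma+C_2\beta$ is then superharmonic outside $E_\sigma$ and tends to $+\infty$ at infinity. By (A3) it is at least $-C_2T_x$ on $E_\sigma$. The minimum principle extends this bound to the whole plane, so $\mathsf A\hat U_\sigma\ge-CL$ everywhere, for both wells.

Since $\varphi_\sigma=m\hat U_\sigma+n\hat U_{-\sigma}$, we also have $\mathsf A\varphi_\sigma\ge-CL$ everywhere. With (A2) this gives $\mathsf A|\varphi_\sigma|\le CL$, and hence $\mathsf A|\hat U_\sigma|\le CL$. Because $|o-x|\le\ell$, this is (7). ∎

## Appendix B. A Lower Bound on the Pair Densities

We prove (14). Constants may now depend on $\xi$.

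By Lemma 1 there is a constant $T_*$ such that the event $T_x\le T_*$ has probability at least $1/2$ for every $x\in D$. Take $\varrho\ge|\xi|+2$ and a point $x$ with $B(x,3\varrho)\subset D$. Put $B_\pm=B(x\pm2\varrho,\varrho)$.

Apply (8) to a fixed nonnegative bump function rescaled to $B_\pm$. The background term is of order $\varrho^2$. On the event $T_x\le T_*$, the right side is $O(T_*+\ln\varrho)$ by (7). We fix $\varrho$ so large that, on this event, each disc contains electrons of both wells.

Let $z\in B(x,1)$ and $z'=z-\xi$. Moving two electrons to $z$ and $z'$, as in Step 1, gives the identity

$$
|B_+||B_-|\,\tilde\rho_{\sigma\tau}(z,z')=\mathbb E\sum_{\substack{i\in\sigma,\ z_i\in B_+\\ j\in\tau,\ z_j\in B_-}}J_{ij}\;e^{2[\Phi_\sigma(z)+\Phi_\tau(z')-\Phi_i(z_i)-\Phi_j(z_j)]},
$$

where

$$
J_{ij}=|z_i-z_j|^{2K_{\sigma\tau}}\prod_{l=i,j}|z-z_l|^{-2K_{\sigma\sigma_l}}\,|z'-z_l|^{-2K_{\tau\sigma_l}}\ge c .
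$$

On the event $T_x\le T_*$ the sum is not empty. The submean inequality and (A2) give $\Phi_i(z_i)\le\gamma_\sigma+C$ and $\Phi_j(z_j)\le\gamma_\tau+C$. The sum is therefore at least $c\,e^{2\varphi_\sigma(z)+2\varphi_\tau(z')}$.

We integrate over $z\in B(x,1)$ and use Jensen's inequality together with $\mathsf A|\varphi_\sigma|\le CL$. The result is

$$
\int_{B(x,1)}d^2z\;\tilde\rho_{\sigma\tau}(z,z-\xi)\ge c .
$$

For large $N$ there are at least $cN$ disjoint unit discs with admissible centers $x$. Summing over them proves (14). ∎
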